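\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\O{\mathcal O}
\def\m{\mathfrak m}
\def\cS{\mathcal S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Spec}{Spec}

\title[Degenerations of Horikawa surfaces with normal quotient]{Stable degenerations of Noether-Horikawa surfaces with normal quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
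For $p_g\ge7$, we classify the stable degenerations of Horikawa surfaces whose quotient by the canonical involution is normal. They include all normal degenerations, and smoothability is decided by one numerical inequality. In particular, a double cone singularity of type $(d;k_1,k_2)$ is equivariantly smoothable if and only if $k_1+k_2\ge 2d-8$. We determine the boundary divisors formed by these singularities, and show that the moduli space of normal degenerations is connected if and only if $p_g\in\{6,10,14\}$ or $p_g\not\equiv2\pmod 4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A minimal surface of general type is called a Noether-Horikawa surface, or a Horikawa surface, if
\[
K_X^2=2p_g(X)-4 .
\]
The purpose of this paper is to decide which stable surfaces are limits of Horikawa surfaces with $p_g\ge 7$, assuming only that the quotient of the limit by the canonical involution is normal.

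\subsection{Background}

Horikawa \cite{Hor} showed that these surfaces are double covers of surfaces of minimal degree. Their Gieseker moduli space is irreducible unless $p_g\equiv 2\pmod 4$. In that case it has two components, called general and special.

Lee-Park \cite{LP} found stable limits with two Wahl singularities, and Monreal-Negrete-Urz\'ua \cite{MNU} studied Horikawa surfaces with T-singularities in general. Rana-Rollenske \cite{RR} studied stable double covers of Hirzebruch surfaces. They joined the two components through non-normal covers, and found further components of the KSBA moduli space whose general members are not smoothable.

The closest work to ours is that of Akaike-Enokizono-Hattori-Koto \cite{AEHK}. They list the candidates for normal stable limits and reduce their smoothability to the equivariant smoothability of an \emph{elliptic double cone singularity} \cite[Theorems~1.3--1.5]{AEHK}. Such a singularity has a type $(d;k_1,k_2)$. They prove that $\max\{k_1,k_2\}\ge 2d-8$ is sufficient and ask for the exact condition \cite[Question~9.48]{AEHK}. Thus the normal limits are known for $p_g\le6$, while for $p_g\ge7$ the list depends on an open local problem.

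\subsection{Main results}

We address the following problems.

\begin{ques}\label{ques}
Let $p_g\ge7$.
\begin{itemize}
\item[(1)] Which stable surfaces, normal or not, are limits of Horikawa surfaces with normal quotient?
\item[(2)] Which elliptic double cone singularities are equivariantly smoothable?
\item[(3)] How do the normal surfaces with these singularities lie in the moduli space?
\end{itemize}
\end{ques}

\subsubsection{Classification and smoothability}

Put $d=p_g-2\ge5$. We write $\Delta$ and $\Gamma$ for a minimal section and a fiber of the Hirzebruch surface $\Sigma_e$.

\begin{defn}\label{def:cover}
Consider the following polarized surfaces $(W,H)$, all with $H^2=d$.
\begin{itemize}
\item[(a)] The scroll $\Sigma_e$ with $H=\Delta+\frac{d+e}2\Gamma$, where $e\le d-2$ and $e\equiv d\pmod 2$.
\item[(b)] The cone $\overline\Sigma_d=\PP(1,1,d)$ with its hyperplane class.
\item[(c)] The \emph{Lee-Park surfaces} $\Lambda_j$ for $j\in\{1,2,d\}$. Take a smooth surface ruled over $\PP^1$ with a section $S$ of square $-(d+3)$ and exactly one reducible fiber. This fiber consists of a chain $E_1,\dots,E_d$ of type $[2^{d-1},1]$, with $E_1$ meeting $S$, and a $(-j)$-curve $G$ meeting $E_j$. Contract $S+E_1+\dots+E_{d-1}$ to a Wahl point $\frac1{(d+1)^2}(1,d)$. If $j=d$, contract $G$ too. Let $H$ be $d+1$ times the image of a fiber.
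\end{itemize}
Put $L=H-K_W$. A \emph{Horikawa cover} of $W$ is a double cover $X\to W$ branched along $B\in|2L|$ such that $(W,\frac12B)$ is lc and, in case (c), $B$ misses the Wahl point. The divisor $B$ need not be reduced.
\end{defn}

A Horikawa cover is a stable surface with $K_X^2=2d$ and $p_g=d+2$. It is normal if and only if $B$ is reduced. The surfaces $\Lambda_1$, $\Lambda_2$ and $\Lambda_d\cong\PP(1,d,(d+1)^2)$ are the quotients of the surfaces of general Lee-Park types $\mathrm I$, $\mathrm I^*$ and of special Lee-Park type in \cite{AEHK}.

We say that $X$ is of \emph{negative type} if $W$ is $\Sigma_e$ with $e>\frac d2+2$, or $\overline\Sigma_d$, or $\Lambda_d$. In the first case put $Y=W$. In the other two, let $Y\to W$ be the minimal resolution of the point $\frac1d(1,1)$, let $\Delta$ be its exceptional curve, and put $e=d$. The log crepant pullback of $B$ to $Y$ is
\[
B^+=2\Delta+\widehat B,\qquad N:=\widehat B\cdot\Delta=d+4-e,\qquad 4\le N<e .
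\]

Let $C$ be a smooth curve of multiplicity two in $B^+$. By log canonicity, $B^+-2C$ meets $C$ with multiplicity at most two at each point $p$. If the multiplicity is two, there are analytic coordinates with
\begin{equation}\label{eq:k}
C=\{\omega=0\},\qquad B^+=\{\omega^2(\xi^2+\omega^{k})=0\},\qquad 1\le k\le\infty,
\end{equation}
where $\omega^\infty=0$. In this case we put $k_p=k$, and otherwise $k_p=0$. When $Y=\Sigma_e$, a \emph{double fiber} is a fiber of multiplicity two in $B^+$. We define
\[
\kappa(X)=8\cdot\#\{\text{double fibers}\}+\sum_p k_p ,
\]
where $p$ runs over the smooth points of the union of $\Delta$ and the double fibers. For $W=\Lambda_d$ we set $\kappa(X)=\sum_{p\in\Delta}k_p$.

The following theorem answers Question~\ref{ques}~(1).

\begin{thm}\label{thm:main}
Let $p_g\ge7$.
\begin{itemize}
\item[(1)] Every stable degeneration of smooth Horikawa surfaces with normal quotient is a Horikawa cover.
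\item[(2)] A Horikawa cover that is not of negative type is $\Q$-Gorenstein smoothable.
\item[(3)] A Horikawa cover of negative type is $\Q$-Gorenstein smoothable if and only if
\[
\kappa(X)\ \ge\ 2(e-N)=4e-2p_g-4 .
\]
\end{itemize}
\end{thm}

Suppose that $X$ is normal and of negative type. Then $e=d$, and $X$ has an elliptic double cone singularity. In its type $(d;k_1,k_2)$, the $k_i$ are the nonzero numbers $k_p$, completed by zeros. So $\kappa(X)=k_1+k_2$, and the classification of \cite{AEHK} takes the following unconditional form.

\begin{cor}\label{cor:normal}
Let $X$ be a normal stable Horikawa surface with $\Q$-Gorenstein smoothable singularities and a good involution in the sense of \cite{AEHK}. Then $X$ fails to be $\Q$-Gorenstein smoothable exactly when it has an elliptic double cone singularity with $k_1+k_2<2p_g-12$.
\end{cor}

Indeed, for $p_g\ge7$ these surfaces are Horikawa covers by \cite[Theorems~6.8, 7.52 and Construction~7.53]{AEHK}. For $p_g\le6$ they are all smoothable by \cite[Section~9]{AEHK}.

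The answer to Question~\ref{ques}~(2) is the same inequality.

\begin{thm}\label{thm:local}
An elliptic double cone singularity of type $(d;k_1,k_2)$ is equivariantly smoothable if and only if $k_1+k_2\ge2d-8$.
\end{thm}

\subsubsection{Boundary of the KSBA moduli}

Let $\overline M_{p_g}$ be the moduli space of $\Q$-Gorenstein smoothable normal stable Horikawa surfaces. Let $D\subset\overline M_{p_g}$ be the closure of the locus of surfaces with an elliptic double cone singularity.

For a normal cover of $\overline\Sigma_d$, call $p\in\Delta$ a \emph{point of index four} if the fiber through $p$ is a component of $\widehat B$ and the rest of $\widehat B$ meets this fiber only at $p$. This is supersingular index four in \cite{AEHK}, and it implies $k_p=8$. The next two theorems answer Question~\ref{ques}~(3).

\begin{thm}\label{thm:boundary}
Let $p_g\ge7$.
\begin{itemize}
\item[(1)] $D$ has pure codimension one. The general point of each component is a cover of $\overline\Sigma_d$ with $k_1+k_2=2d-8$. The component is determined by $\{k_1,k_2\}$ and the number of points of index four. There are $p_g-5$ components for $p_g\le9$, eleven for $p_g=14$, and $p_g-4$ otherwise.
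\item[(2)] Let $X$ be a normal Horikawa cover of $\overline\Sigma_d$ with $k_1+k_2=2d-8$. Its Kuranishi space has exactly $\gcd(k_1+2,k_2+2)$ smoothing components if $k_1k_2>0$, and exactly four if $k_1k_2=0$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:components}
Let $p_g\ge10$ with $p_g\equiv2\pmod4$, and let $X\in\overline M_{p_g}$. If $W=\Sigma_{p_g/2+1}$, then $X$ lies in the closure of the special component only. Otherwise $X$ lies in the closure of the general component. It then also lies in the closure of the special component if and only if $W=\overline\Sigma_d$ and one of the following holds:
\begin{itemize}
\item $p_g=10$ and there is a point of index four;
\item $p_g=14$ and there are two points of index four.
\end{itemize}
Consequently, for $p_g\ge3$, the space $\overline M_{p_g}$ is connected if and only if $p_g\in\{6,10,14\}$ or $p_g\not\equiv2\pmod4$.
\end{thm}

For $p_g=10$, this settles the question on supersingular surfaces raised in \cite[Example~1.13]{AEHK}. For $p_g=14$, a common limit of the two components is
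\begin{equation}\label{eq:14}
\{z^2=x_0x_1(x_0x_1y^4+x_0^{50}+x_1^{50})\}\subset\PP(1,1,12,26).
\end{equation}

\begin{rem}\label{rem:conflict}
Two of these results correct statements in \cite{AEHK}. Theorem~\ref{thm:local} contradicts the non-smoothability assertion of their Remark~9.49. For $p_g=14$, Theorem~\ref{thm:components} contradicts their Theorem~1.17 and Corollary~9.35.

Those statements rest on their Theorem~9.27. Its proof ends by excluding a small contraction of relative Picard number one with two exceptional curves, but such a contraction can contract several numerically proportional curves. Examples~\ref{ex:local} and \ref{ex:14} give explicit families with which both discrepancies can be checked by hand. For $p_g\ge7$ we use nothing from \cite[Section~9]{AEHK}.
\end{rem}

\subsection{Critical values}

Let $F(x,w)$ be the equation of a deformation of $B^+$, where $\Delta=\{w=0\}$. Its critical value $\delta(x)$ with respect to $w$ vanishes exactly when the double curve persists. In a smoothing, the leading term of $\delta$ is a meromorphic section of a line bundle of degree $N-2e$ on $\Delta$. Local normal forms show that it has at most $N+\kappa(X)$ poles, which gives the inequality in Theorem~\ref{thm:main}. When equality holds, the obstruction equations become nondegenerate after a weighted substitution. This produces the smoothings and also counts them.

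\subsection{Relation to other works and further questions}

For normal $X$, Theorem~\ref{thm:main}~(1) and (2) are due to \cite{AEHK}; see \cite{LP,MNU} for earlier results in the klt case. Our proof of (1) starts from the same dichotomy for the canonical map, but takes place on the quotient, so it does not need $B$ to be reduced. The idea of isolating one horizontal exceptional curve goes back to Manetti \cite{Man}. For scrolls, Theorem~\ref{thm:main}~(3) determines the smoothable members of the extra components of \cite{RR}.

For involutions that are free outside a cusp, equivariant smoothability is treated by Simonetti \cite{Sim} and Park-Shin \cite{PS}. Our involutions fix curves. When all roots are simple, the count in Proposition~\ref{prop:key} is a power of two, as in the work of Stevens \cite{Ste} on cones over hyperelliptic curves; compare also \cite[Section~3]{RR}. The polynomials in Example~\ref{ex:local} were suggested by the greedy elements of rank two cluster algebras \cite{LLZ}.

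We do not classify degenerations with non-normal quotient, or non-normal degenerations with $p_g\le6$. We count smoothing components only in the case of equality.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects standard facts and fixes coordinates. In Section~\ref{sec:quot} we classify the quotients. Section~\ref{sec:crit} develops the theory of critical values. We complete the proofs of Theorems~\ref{thm:main} and \ref{thm:local} in Section~\ref{sec:smooth}, and prove Theorems~\ref{thm:boundary} and \ref{thm:components} in Section~\ref{sec:moduli}.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Smoothable always means $\Q$-Gorenstein smoothable. Intersection numbers and pullbacks on normal surfaces are those of Mumford. Unless stated otherwise, $d\ge5$.

\subsection{Stable degenerations}

We use the following results of Horikawa \cite{Hor}; see also \cite[Lemma~2.2, Theorem~2.5]{RR}.
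\begin{itemize}
\item A smooth Horikawa surface with ample $K$ is a Horikawa cover of a scroll $\Sigma_e$ with $e\le\frac d2+2$.
\item For each such $e$, the general Horikawa cover has only Du Val singularities.
\item Each component of the Gieseker moduli space has dimension $7d+28$ and smooth general member. The special component is the locus $e=\frac d2+2$.
\end{itemize}
Smoothability is a closed condition in families of stable surfaces. Hence \emph{every Horikawa cover of $\Sigma_e$ with $e\le\frac d2+2$ is smoothable.}

Let $\mathscr X$ be a one-parameter stable degeneration of smooth Horikawa surfaces, with central fiber $X$. Since the moduli stack is separated \cite{Kol}, the canonical involution extends to an involution $\sigma$ of $\mathscr X$. It fixes no component of $X$ pointwise, as one sees by linearizing at a general point.

Put $\mathscr W=\mathscr X/\sigma$ and $W=X/\sigma$, and suppose that $W$ is normal. The branch data $(\mathscr B,\mathscr L)$ of $\mathscr X\to\mathscr W$ restrict to the branch data $(B,L)$ of $X\to W$. The pair $(W,\frac12B)$ is lc, and $H=K_W+L$ is an ample $\Q$-Cartier Weil divisor with $H^2=d$. For a Weil divisor $\mathscr G$ on $\mathscr W$, the sheaf $\O(\mathscr G)|_W$ embeds in $\O_W(\mathscr G|_W)$. So $h^0(\mathscr G|_W)$ is at least the value on the general fiber.

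The involution $\sigma$ acts trivially on $H^0(2K)$ of the general fiber, and hence on $H^0(X,2K_X)$. If $X$ is a Horikawa cover, then $|2H|$ is birational on its quotient. (On $\Lambda_j$ it contains the systems coming from $2d+2$ fibers and from $S$ plus $2d+2$ fibers.) Therefore \emph{every smoothing of a Horikawa cover induces the covering involution.}

Finally, for $d\ge5$ every smoothing of $\frac1d(1,1)$ lies in the Artin component \cite[Section~8]{Pin}. After a finite base change it has a simultaneous minimal resolution, which is small. So a smoothing of a cover of negative type gives a deformation $(\mathscr Y,\mathscr B^+)$ of $(Y,B^+)$ whose general branch curve is smooth. The same holds for an equivariant smoothing of the germ of an elliptic double cone singularity.

\subsection{Coordinates}\label{subsec:coord}

For $\beta\in\mathbb T:=\bigoplus_{i=1}^{e-1}\C x^{-i}$, let $Y_\beta$ be the $\PP^1$-bundle over $\PP^1$ with charts $(x,w)$ and
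\[
(x',w')=\bigl(1/x,\ x^e(w-\beta(x))\bigr).
\]
This is the semiuniversal deformation of $Y_0=\Sigma_e$, on which $\Delta=\{w=0\}$.

Put $\O(n,l)=\O(n\{w=\infty\}+l\{x=\infty\})$. Its sections on $Y_\beta$ are the polynomials $F(x,w)$ of degree at most $n$ in $w$ such that
\[
F(x,\beta+w)=\sum_jF^\beta_j(x)w^j,\qquad F^\beta_j=O(x^{l+je})\quad(x\to\infty).
\]
We have $H=\O(1,\frac{d-e}2)$ and $2L=\O(6,N-2e)$. For a cover of negative type with $Y=\Sigma_e$, the equation of $B^+$ is
\[
F^0=w^2f,\qquad f=\sum_{j=0}^4f_j(x)w^j,\qquad\deg f_j\le N+je .
\]
We choose $x$ so that $\deg f_0=N$.

Let $\cS$ be the scheme of pairs $(\beta,F)$ with $F\in H^0(Y_\beta,2L)$. Near $(0,F^0)$ it carries a family of Horikawa covers. This is clear if $e<d$. If $e=d$, let $\eta$ be the contraction given by $|H|$, and take the relative spectrum of $\eta_*(\O\oplus\O(-L))$. We have $-L\sim K_Y$ near $\Delta$, so $R^1\eta_*$ of both summands vanishes. Hence the construction is flat and commutes with base change.

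\section{Classification of the quotients}\label{sec:quot}

In this section we prove Theorem~\ref{thm:main}~(1). Let $W$ be a normal quotient of a stable degeneration. On the general fiber of $\mathscr W$ we have $K+2H\sim(d-2)\Gamma$ and $-dK-4H\sim(d-2)(2\Delta+e\Gamma)$. Hence
\begin{equation}\label{eq:h0}
h^0(H)\ge d+2,\qquad h^0(K_W+2H)\ge2,\qquad h^0(-dK_W-4H)\ge1 .
\end{equation}
Write $|H|=|M|+Z$, where $Z$ is the fixed part.

\begin{lem}
If $|M|$ is not composed with a pencil, then $(W,H)$ is a scroll or the cone.
\end{lem}

\begin{proof}
Let $M'$ be the movable part of $M$ on a resolution of the base points, and let $W_0$ be the image of $|M'|$. Then
\[
d=H^2\ge H\cdot M\ge M^2\ge M'^2\ge\deg W_0\ge d .
\]
So $Z=0$, the divisor $M'$ is the pullback of $H$, and $W\to W_0$ is a finite birational morphism. The surface $W_0$ has minimal degree, so it is normal and $W\cong W_0$.
\end{proof}

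From now on assume that $M\equiv b\Phi$, where $\Phi$ is a general member of an irreducible pencil and $b\ge d+1$. Put $h=H\cdot\Phi$ and $s=\Phi^2$. Then
\begin{equation}\label{eq:hs}
0<h\le\frac d{d+1},\qquad 0\le s\le\frac h{d+1}<\frac14 .
\end{equation}
Let $\mu\colon\widetilde W\to W$ be the minimal resolution. The proper transform $\widetilde\Phi$ moves and $\widetilde\Phi^2\le s<1$. So it is a smooth fiber of a fibration on $\widetilde W$.

\begin{lem}\label{lem:section}
The fibration is a ruling. Exactly one $\mu$-exceptional curve $S$ is horizontal, and it is a section. Its coefficient in the log pullback of $K_W+\frac12B$ is $h$, and the proper transform $\widetilde B$ satisfies $\widetilde B\cdot\widetilde\Phi=4$.
\end{lem}

\begin{proof}
Let $S_i$ be the horizontal exceptional curves, and put $n_i=S_i\cdot\widetilde\Phi$ and $b_i=-S_i^2$. There is at least one, because $h$ is not an integer. The coefficient of $S_i$ in $\mu^*\Phi$ is at least $n_i/b_i$, so $s\ge\sum n_i/b_i>0$.

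Write $\mu^*K_W=K_{\widetilde W}+\sum\alpha_EE$, where $0\le\alpha_E\le1$. Intersecting with $S_i$ and using $K_{\widetilde W}\cdot S_i\ge b_i-2$ gives $1-\alpha_{S_i}\le2/b_i$. By \eqref{eq:h0} and \eqref{eq:hs},
\[
4s\le\frac{4h}d\le-K_W\cdot\Phi\le2-2g(\widetilde\Phi)-\sum n_i+2s .
\]
Thus $g(\widetilde\Phi)=0$ and $\sum n_i=1$. Moreover $\alpha_S\ge1-2s>\frac12$.

The system $|K_W+2H|$ has a nonzero movable part. Since $\Phi^2>0$, this part meets $\Phi$ positively by the Hodge index theorem. Hence $2h>-K_W\cdot\Phi=2-\alpha_S\ge1$.

Let $c\ge\alpha_S$ be the coefficient of $S$ in the log pullback. Then $h=c-2+\frac12\widetilde B\cdot\widetilde\Phi$. Both $h$ and $c$ lie in $(\frac12,1]$, so $h=c$ and $\widetilde B\cdot\widetilde\Phi=4$.
\end{proof}

\begin{lem}\label{lem:wahl}
The point $P=\mu(S)$ is of type $\frac1{(d+1)^2}(1,d)$, with $S^2=-(d+3)$. Moreover $P\notin B$ and $H\sim(d+1)\Phi$.
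\end{lem}

\begin{proof}
Let $W'\to W$ extract only $S$, and let $B'$ be the proper transform of $B$. On $W'$ we have $S^2=-1/s$. Since $(W',hS+\frac12B')$ is lc, $W'$ is klt along $S$. By \eqref{eq:hs},
\[
(K_{W'}+S+\tfrac12B')\cdot S=-\frac{1-h}s\le-\frac{d+1}d .
\]
By adjunction, $S\cong\PP^1$ and
\[
\deg\operatorname{Diff}_S(0)+\tfrac12B'\cdot S\le1-\tfrac1d .
\]
So $(W',S)$ is plt along $S$, and $S$ contains at most one singular point of $W'$. This point is a cyclic quotient of some order $n\le d$ and contributes $1-\frac1n$. We put $n=1$ if there is none.

We have $B'\sim2L'+jS$ for a Weil divisor $L'$ and an integer $j$. Since $B'$ has degree four on a general fiber, $j$ is even. Thus $B'\cdot S\in\frac2n\Z$, and the inequality forces $B'\cdot S=0$. Hence $P\notin B$.

It follows that $K_{\mathscr W}$ is $\Q$-Cartier at $P$. So $P$ is a cyclic T-singularity with $S$ at one end of its chain. It is not Du Val, since $\alpha_S>0$. By \cite[Proposition~3.10]{KSB}, the chain read from $S$ has continued fraction $ur^2/(urv-1)$ for positive integers $u$ and $v<r$. Then
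\[
n=urv-1,\qquad s=\frac n{ur^2},\qquad 1-h=\frac vr .
\]
From $n\le d$ we get $r\le d+1$. From $h\ge(d+1)s$ we get
\[
ur(r-v)\ge(d+1)(urv-1)\ge r(urv-1).
\]
The outer inequality says $u(r(v-1)+v)\le1$, so $u=v=1$. The first inequality then gives $r=d+1$. Thus $h=d/(d+1)$, and $d=bh+H\cdot Z$ gives $b=d+1$ and $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(1)]
It remains to identify the fibers of $\widetilde W\to\PP^1$. The chain over $P$ is $S,E_1,\dots,E_{d-1}$. The $E_i$ are $(-2)$-curves in one fiber, and $E_1$ has multiplicity one.

Since $\Phi$ is ample, every non-exceptional fiber component meets this chain. In particular this holds for every vertical $(-1)$-curve. Recall that a reducible fiber contains a $(-1)$-curve, and contains a second one if the first has multiplicity one. So all fibers not containing $E_1$ are irreducible.

No vertical $(-1)$-curve $C$ meets $E_i$ with $1<i<d-1$. Otherwise $E_{i-1}+2E_i+E_{i+1}+2C$ would have square zero and support the whole fiber, whereas $d-1\ge4$. At most one vertical $(-1)$-curve meets $E_1$, and it has multiplicity one. Hence some $(-1)$-curve $E_d$ meets $E_{d-1}$.

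Contract $E_d,\dots,E_2$ in turn. Then $E_1$ becomes a $(-1)$-curve of multiplicity one, so it meets exactly one other component $G$, also of multiplicity one. After contracting $E_1$, no component other than $G$ can be a $(-1)$-curve. So $G$ has become the whole fiber. Thus, on $\widetilde W$, the curve $G$ meets some $E_j$ and $G^2=-j$.

If $j=d$, then $G$ misses the chain. It is therefore exceptional, and $W=\Lambda_d$.

If $j<d$, then $\mu(G)$ is a curve through $P$, so $G\not\subset\widetilde B$. The divisors $K_{\widetilde W}+\frac12\widetilde B$ and $(d+1)\widetilde\Phi$ both push forward to the class of $H$ and have the same degrees on the chain. So they are numerically equivalent. Hence $0\le\frac12\widetilde B\cdot G=2-j$, and $W$ is $\Lambda_1$ or $\Lambda_2$.
\end{proof}

\section{Critical values along a double curve}\label{sec:crit}

\subsection{Definition and normal forms}

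Let $(R,\m)$ be a complete Noetherian local $\C$-algebra with residue field $\C$. For a $\C$-algebra $A$, put $A_R=\varprojlim A\otimes R/\m^n$.

Let $F\in A_R[[w]]$ be congruent to $w^2\cdot(\text{unit})$ modulo $\m$. By Hensel's lemma there is a unique $s\in\m A_R$ with $F_w(s)=0$. We call $\delta=F(s)\in\m A_R$ the \emph{critical value} of $F$. Then $F=\delta+(w-s)^2\cdot(\text{unit})$.

\begin{lem}\label{lem:inv}
Let $I\subset\m$ be an ideal. Suppose that $F=\varepsilon+v^2u$, where $\varepsilon\in IA_R[[w]]$, $u$ is a unit, and $v\equiv w\cdot(\text{unit})$ modulo $\m$. Then $\delta\equiv\varepsilon(0)$ modulo $\m I$.
\end{lem}

\begin{proof}
Modulo $I$ we have $F_w\equiv v(2v_wu+vu_w)$, and the second factor is a unit. So $v(s)\in IA_R$, and $\delta\equiv\varepsilon(s)$ modulo $I^2$. Finally $\varepsilon(s)\equiv\varepsilon(0)$ modulo $\m I$.
\end{proof}

Suppose now that $F\in R[[x,w]]$ reduces to $F^0=w^2f$ with $f(x,0)\ne0$, and take $A=\C((x))$. The ring $A_R[[w]]$ is the completed local ring of $R[[x,w]]$ at the prime $(\m,w)$. So it is unchanged by coordinate changes that preserve this prime.

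Let $I(\delta)$ be the smallest ideal $I\subset R$ with $\delta\in IA_R$. By Lemma~\ref{lem:inv}, \emph{the ideal $I=I(\delta)$ and the class of $\delta$ in $(I/\m I)\otimes\C((x))$ do not depend on the coordinates.} Multiplying $F$ by a unit multiplies this class by the restriction of the unit to the curve $w=0$.

Assume that $f(x,0)$ has a root of multiplicity one or two at $x=0$. For a simple root, $F^0=\xi\omega^2$ in suitable coordinates. For a double root, the Morse lemma with a parameter gives $F^0=\xi^2\omega^2+\omega^{a}$, where $a=k+2$ and $k$ is as in \eqref{eq:k}.

\begin{lem}\label{lem:normal}
After a change of coordinates over $R$, we have
\begin{align*}
F&=\xi\omega^2-2t\omega+c(\xi)&&\text{at a simple root},\\
F&=(\xi\omega-t)^2+P(\omega)+c(\xi)&&\text{at a double root}.
\end{align*}
Here $t\in\m$, $c\in\m[[\xi]]$ and $P=\sum_{j\ge1}p_j\omega^j$ with $p_j\in\m$ for $j<a$. If $a<\infty$, then $P$ is monic of degree $a$. The critical values in these coordinates are, respectively,
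\begin{equation}\label{eq:delta}
c-\frac{t^2}\xi\qquad\text{and}\qquad c+P(t/\xi)-P'(t/\xi)^2u,\quad\text{where }u\equiv\frac1{4\xi^2}\bmod\m .
\end{equation}
\end{lem}

\begin{proof}
At a simple root the Jacobian ideal $J$ of $F^0$ is $(\omega^2,\xi\omega)$. The quotient by $J$ is spanned by $\C[[\xi]]$ and $\omega$.

At a double root $J=(\xi\omega^2,\,2\xi^2\omega+a\omega^{a-1})$. The quotient is spanned by $\C[[\xi]]$, $\xi\omega$ and $\omega,\dots,\omega^{a-1}$. If $a=\infty$, the last list is replaced by $\omega\C[[\omega]]$.

The normal forms follow by successive approximation modulo the powers of $\m$. Substituting $\omega=t/\xi+v$ gives \eqref{eq:delta}.
\end{proof}

For a simple root or a finite $k$, put $T=(w)/J$. At a simple root, $T$ has basis $\omega$. At a double root, $T\cong\C[[\xi,\omega]]/(\xi\omega,\,2\xi^2+a\omega^{a-2})$ has length $a$. So it has basis $\xi\omega,\omega,\dots,\omega^{a-1}$. In the original coordinates there is an exact sequence
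\begin{equation}\label{eq:T}
\C[[x,w]]/(f_x,w^k)\xrightarrow{\ w^2\ }T\longrightarrow w\cdot\C[[x]]/(f(x,0))\longrightarrow0 ,
\end{equation}
where $k=0$ at a simple root.

\subsection{Bounds on poles}

\begin{lem}\label{lem:poles}
Let $R=\C[[\tau]]$ and $\delta=\tau^{n_0}\delta_0+\cdots$ with $\delta_0\ne0$.
\begin{itemize}
\item[(1)] At a simple root, $\delta_0$ has at most a simple pole. If it has one, then $n_0=2\ord t$.
\item[(2)] At a double root with $a<\infty$, the pole of $\delta_0$ has order at most $a$. If the order is $a$, then $n_0=a\ord t$ and $\ord p_j\ge(a-j)\ord t$ for all $j$.
\item[(3)] Suppose that $a=\infty$ and that $\delta_0$ has a pole of order $n\ge3$. Then the critical value along the other double curve $\xi=0$ is nonzero, and its leading coefficient vanishes to order at least $n$ at the origin.
\end{itemize}
\end{lem}

\begin{proof}
We may compute in the normal form, and then (1) is clear.

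At a double root, let $\lambda$ be the minimum of $2\ord p_1$ and all the $\ord(p_jt^j)$. If $\lambda=\infty$, then $\delta=c$ has no pole, so assume $\lambda<\infty$. For $j\ge2$ we have $p_jt^{j-2}\in\m$, because $a\ge3$. Hence $2\ord(p_jt^{j-1})>\lambda$, and \eqref{eq:delta} gives
\[
\delta\equiv c+\sum_{j\ge1}p_jt^j\xi^{-j}-\frac{p_1^2}{4\xi^2}\pmod{\tau^{\lambda+1}} .
\]
The polar part is nonzero modulo $\tau^{\lambda+1}$. Indeed, a cancellation would need $2\ord p_1=\ord(p_2t^2)=\lambda$. Then $\ord p_1>\ord t$, so $\ord(p_1t)<\lambda$, which is absurd. Thus $n_0\le\lambda$.

If $\delta_0$ has a pole of order $n\ge3$, it follows that $n_0=\lambda=\ord(p_nt^n)$ and $c\equiv0$ modulo $\tau^\lambda$. This proves (2).

In case (3), the critical value along $\xi=0$ is then congruent to $P(\omega)$ modulo $\tau^\lambda$. We have $\ord p_n=\lambda-n\ord t<\lambda$. For $j<n$ we have $\ord p_j\ge\lambda-j\ord t>\ord p_n$. This proves (3).
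\end{proof}

\subsection{The extremal case}

Let $R$ be a formal power series ring over $\C$, and let $F\in R[x,w]$ reduce to $w^2f$. Suppose that $f_0=f(x,0)$ has roots $x_1,\dots,x_r$ with $r\ge1$, each simple or double with finite $k_i$. Put
\[
(\nu_i,a_i)=\begin{cases}(1,2)&\text{at a simple root},\\(k_i+2,k_i+2)&\text{at a double root},\end{cases}
\qquad\nu=\sum\nu_i=\deg f_0+\sum k_i .
\]
The critical value $\delta$ lies in $\C[x,1/f_0]_R$. Let $T_i$ be the space $T$ at $(x_i,0)$.

\begin{prop}\label{prop:key}
Assume the following.
\begin{itemize}
\item[(i)] $\delta=O(x^{-1})$ as $x\to\infty$.
\item[(ii)] The first derivatives of $F$ with respect to the parameters of $R$ span $\bigoplus_iT_i$.
\end{itemize}
Then the closed subscheme of $\Spec R$ defined by $\delta=O(x^{-\nu})$ has exactly
\[
\frac{a_1\cdots a_r}{\lcm(a_1,\dots,a_r)}
\]
irreducible components on which $\delta\ne0$.
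\end{prop}

Condition (ii) makes sense. Indeed, modulo $\m^2$ the critical value is the polynomial $F(x,0)$, so by (i) the derivatives are divisible by $w$.

\begin{proof}
Choose a normal form at each $x_i$, with parameters $t_i,p_{ij}$ and critical value $\delta_i$. By (ii), the $t_i$ and the $p_{ij}$ with $j<a_i$ are part of a coordinate system of $R$. Let $y$ denote the remaining coordinates. By (i), the subscheme is defined by
\[
\rho_l:=\sum_i\operatorname{Res}_{x_i}x^l\delta\,dx=0\qquad(0\le l\le\nu-2).
\]

\textbf{Step 1: replacing $\delta$ by the $\delta_i$.} Let $I'$ be generated by the $t_i^2$ at the simple roots, and by all $p_{ij}t_i^j$ and $p_{ij}p_{ij'}t_i^{j+j'-2}$ at the double roots. Here $p_{ia_i}=1$.

Over $R/I'$, each $\delta_i$ is regular by \eqref{eq:delta}. So the class of $\delta$ in $(I(\delta)/\m I(\delta))\otimes\C(x)$, formed over $R/I'$, has no finite pole. It vanishes at infinity, so it is zero. Nakayama's lemma now gives $I(\delta)\subset I'$ in $R$. By Lemma~\ref{lem:inv},
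\[
\rho_l\equiv\sum_i\operatorname{Res}_{x_i}x^l\delta_i\,dx\pmod{\m I'} .
\]

\textbf{Step 2: a weighted substitution.} Put $M=\lcm(a_i)$ and $\gamma_i=M/a_i$. Substitute
\[
t_i=\tau^{\gamma_i}\theta_i,\qquad p_{ij}=\tau^{\gamma_i(a_i-j)}\psi_{ij},\qquad\text{with }\theta_1=1,\ \psi_{ia_i}=1 .
\]
This defines a map $R\to\C[\theta^{\pm1},\psi][[\tau,y]]$. It sends $I'$ into $(\tau^M)$ and $\m$ into $(\tau,y)$. The terms $p_{ij}p_{ij'}t_i^{j+j'-2}$ become divisible by $\tau^{2M-2\gamma_i}$, and $2M-2\gamma_i>M$ because $a_i\ge3$ at a double root. Hence $\rho_l=\tau^M\bar\rho_l$ with
\[
\bar\rho_l\equiv\sum_i\operatorname{Res}_{x_i}x^lD_i\,dx\pmod{(\tau,y)} .
\]
Here $D_i=-\theta_i^2/\xi$ at a simple root, and $D_i=\sum_{j=1}^{a_i}\psi_{ij}\theta_i^j\xi^{-j}$ at a double root.

Consider the rational function that has these polar parts and vanishes at infinity. At $\tau=y=0$, the equations $\bar\rho_l=0$ say that it is a constant multiple of $\prod(x-x_i)^{-\nu_i}$. The leading coefficient of $D_1$ is $\pm1$, which fixes the constant. So the equations are a nondegenerate linear system for the other $\nu-1$ coefficients of the $D_i$. In its solution all leading coefficients are nonzero.

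Those $\nu-1$ coefficients define a finite \'etale map of degree $a_2\cdots a_r$ on the $(\theta,\psi)$-space. So there are exactly $a_2\cdots a_r$ solutions. All are nondegenerate, and each is determined by its value $\zeta$ of $\theta$.

By the implicit function theorem, each solution extends uniquely to $(\theta,\psi)(\tau,y)$. This gives a morphism $\Spec\C[[\tau,y]]\to\Spec R$, which is finite because $t_1=\tau^{\gamma_1}$. Its image $Z_\zeta$ is irreducible, lies in our subscheme, and has $\delta\ne0$. All the $Z_\zeta$ have the same dimension.

\textbf{Step 3: counting.} Take an arc in the subscheme along which $\delta\neq0$. Its leading coefficient $\delta_0$ is a rational function vanishing to order at least $\nu$ at infinity. By Lemma~\ref{lem:poles}, it has a pole of order exactly $\nu_i$ at each $x_i$.

Extract a root $\tau=t_1^{1/\gamma_1}$. The same lemma shows that the $\theta_i$ are units and the $\psi_{ij}$ are regular along the arc. By uniqueness in the implicit function theorem, the arc lies in some $Z_\zeta$. Hence the $Z_\zeta$ are exactly the components on which $\delta\ne0$.

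Along any arc in $Z_\zeta$ with $t_1\ne0$, the point $(t_1:\dots:t_r)\in\PP(\gamma_1,\dots,\gamma_r)$ tends to $\zeta$. So $Z_\zeta=Z_{\zeta'}$ if and only if $\zeta$ and $\zeta'$ are related by multiplying $\tau$ by a $\gamma_1$-th root of unity. This action is free, since $\gcd(\gamma_i)=1$. The number of components is therefore $a_2\cdots a_r/\gamma_1=a_1\cdots a_r/M$.
\end{proof}

\section{Smoothability of Horikawa covers}\label{sec:smooth}

\subsection{Covers of general Lee-Park surfaces}

With Section~\ref{sec:prelim}, the following proposition proves Theorem~\ref{thm:main}~(2).

\begin{prop}\label{prop:LP}
A Horikawa cover of $\Lambda_1$ or $\Lambda_2$ is smoothable. None of its smoothings lies in the special component.
\end{prop}

\begin{proof}
On the minimal resolution, $(d+1)\widetilde\Phi-K_{\widetilde W}$ is trivial on the Wahl chain. So $L$ is Cartier, and this divisor is its pullback.

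Contract $G,E_2,\dots,E_d$ to reach $\Sigma_{d+3}$. Take coordinates $(x,y)$ there with $S=\{y=\infty\}$ and $E_1=\{x=0\}$. The blown-up points form a curvilinear scheme of length $d$, which meets $E_1$ in length two. Its ideal $I$ therefore contains $x^d$ and a polynomial $Q$ that is monic and quadratic in $y$, with coefficients of degree less than $d$.

We have $H^1(W,2L)=H^1(I^2\otimes\O(4S+4(d+3)\Gamma))$. The sections of the last line bundle are the $\sum_{i\le4}b_i(x)y^i$ with $\deg b_i\le(4-i)(d+3)$, and its $H^1$ vanishes. The space $\C[x,y]/I^2$ is spanned by the polynomials
\[
A_0+A_1y+(A_2+A_3y)Q,\qquad\deg A_0,\deg A_1<2d,\quad\deg A_2,\deg A_3<d .
\]
All of them are such sections. Hence $H^1(W,2L)=0$.

Each total exceptional curve lies in a fiber, so $-K_{\widetilde W}$ is linearly equivalent to $2S+5\widetilde\Phi$ plus an effective divisor. Thus $-K_W$ is big. A projective lc surface with big anticanonical divisor has no local-to-global obstructions \cite[Proposition~3.1]{HP}, so $W$ is $\Q$-Gorenstein smoothable. Both $L$ and $B$ extend, because $H^2(\O_W)=H^1(2L)=0$.

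On the general fiber, $H$ is ample with $H^2=d$ and $K\cdot H=-(d+2)$. Its sectional genus is zero, so this fiber is a scroll $\Sigma_e$. The vanishing of $H^1(2L)$ gives $d+4-3e=2L\cdot\Delta\ge-1$. Hence $e<\frac d2+2$, and $X$ is smoothable. The same bound holds for any smoothing, by semicontinuity.
\end{proof}

\subsection{Necessity of the inequality}

\begin{prop}\label{prop:nec}
A smoothable cover of negative type has $\kappa(X)\ge2(e-N)$. An equivariantly smoothable singularity of type $(d;k_1,k_2)$ has $k_1+k_2\ge2d-8$.
\end{prop}

\begin{proof}
We may assume $\kappa(X)<\infty$. Take $(\mathscr Y,\mathscr B^+)$ as in Section~\ref{sec:prelim}, and let $C$ be $\Delta$ or a double fiber. The local critical values along $C$ are nonzero, because the general branch curve is reduced. By Lemma~\ref{lem:inv}, their leading coefficients glue to a nonzero meromorphic section $\delta_C$ of $\O_C(B^+)$.

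Let $\Gamma$ be a double fiber, and put $k_\Gamma=\sum_{p\in\Gamma\setminus\Delta}k_p$. We have $B^+\cdot\Gamma=6$. By Lemma~\ref{lem:poles}, $\delta_\Gamma$ has at most $4+k_\Gamma$ poles outside $\Delta$. So it vanishes to order at most $10+k_\Gamma$ at $\Gamma\cap\Delta$. By Lemma~\ref{lem:poles}~(3), the pole of $\delta_\Delta$ at this point has order at most $2+(8+k_\Gamma)$.

Adding the bounds at the other points of $\Delta$, we see that $\delta_\Delta$ has at most $N+\kappa(X)$ poles. Hence $N-2e=B^+\cdot\Delta\ge-N-\kappa(X)$.

When there is no double fiber, the argument uses only a neighborhood of $\Delta$. This gives the second assertion.
\end{proof}

\subsection{Interpolation}

Let $X$ be of negative type with $Y=\Sigma_e$. Write $f=q(x)^2g$, where the roots of $q$ give the double fibers. Then
\[
g\in V_q:=H^0(Y,\O(4,N-2\deg q)).
\]
Call $p$ \emph{marked} if it contributes a nonzero $k_p$ to $\kappa(X)$. There are at most $N$ marked points. We choose the section $w=\infty$ to avoid them.

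Each marked point has a smooth \emph{polar curve} $C_p$, and $k_p$ is the order of $g|_{C_p}$ at $p$. If $p$ lies on a double fiber, then $C_p=\{g_w=0\}$ is a graph over $x$. If $p=(x_p,0)\in\Delta$, then $C_p=\{g_x=0\}$ is a graph $x=\varphi(w)$, and
\[
g=(x-\varphi(w))^2\cdot(\text{unit})+g(\varphi(w),w).
\]
In this case put $\epsilon_p=\ord(\varphi-x_p)$.

\begin{lem}\label{lem:eps}
Let $p\in\Delta$ be marked with $k_p\ge5$. Then either $\epsilon_p\le2$, or the fiber through $p$ lies in $\widehat B$ and $k_p=2\epsilon_p\in\{6,8\}$.
\end{lem}

\begin{proof}
Suppose that $\epsilon_p\ge3$. The polynomial $g(x_p,w)$ has degree at most four and order at least five, so it is zero. Hence $k_p=2\epsilon_p$. This number is finite, because the fiber is not double. Then $g_x(x_p,w)$ is a nonzero polynomial of degree at most four and order $\epsilon_p$.
\end{proof}

\begin{lem}\label{lem:interp}
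Choose integers $0\le l_p\le k_p$ at the marked points, with $\sum l_p\le2(e-N)$. Let $Z$ be the union of the subschemes of length $l_p+1$ of the curves $C_p$ at $p$. Then $V_q\to H^0(\O_Z)$ is surjective. Moreover, $X$ deforms to Horikawa covers with the same double fibers and with each $k_p$ replaced by $l_p$.
\end{lem}

\begin{proof}
Regard $\O_Z$ as a $\C[x]$-module. It is killed by a polynomial of degree at most $\sum(l_p+1)\le2e$. So the submodule $U$ generated by $w^2,w^3,w^4$ is in the image of $V_q$.

Over a double fiber $U$ is all of $\O_Z$. Indeed, the fiber has at most two marked points, with distinct nonzero values of $w$, and their polar curves are graphs over $x$.

At $p\in\Delta$ we have $U=w^2\O_Z$ if $\epsilon_p\le3$ or $l_p\le4$. By Lemma~\ref{lem:eps}, the only other case is $\epsilon_p=4$ and $l_p\le8$. In all cases $w\O_Z/U$ is generated by $w$ and killed by $(x-x_p)^2$.

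Let $r$ be the number of marked points on $\Delta$, so that $2r\le N-2\deg q$. The sections $A(x)w$ with $\deg A<2r$ cover $w\O_Z/U$. The sections $A(x)$ with $\deg A<r$ cover $\O_Z/w\O_Z$. This proves surjectivity.

For $g'\in V_q$ near $g$, restrict $g'$ to its own polar curve near each $p$, and take the first $l_p+1$ Taylor coefficients. The expansion is in $w$ for $p\in\Delta$ and in $x-x_p$ otherwise. The differential of this map at $g$ is $V_q\to H^0(\O_Z)$, so the map is a submersion. We can therefore make the last coefficient nonzero while keeping the others zero.
\end{proof}

\subsection{The case of equality}

\begin{prop}\label{prop:equality}
Let $X$ be of negative type with $Y=\Sigma_e$, with no double fiber, and with $\kappa(X)=2(e-N)$. Then $\cS$ has exactly $\prod a_i/\lcm(a_i)$ branches at $(0,F^0)$ on which $\delta\ne0$. Here the $a_i$ are attached to the roots of $f_0$. All surfaces on these branches are smoothable.
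\end{prop}

\begin{proof}
Let $\widetilde\cS\supset\cS$ be obtained by weakening the condition $F^\beta_0=O(x^{N-2e})$ to $F^\beta_0=O(x^{-1})$. We apply Proposition~\ref{prop:key} to its completed local ring.

First, $\widetilde\cS$ is smooth at $(0,F^0)$. For fixed $\beta$, the polynomial parts of the $F^\beta_j$ are free coordinates for $F$. All defining conditions are vanishings of some of these coordinates, except that the coefficients of $x^{-1},\dots,x^{N-e+1}$ in $F_1^\beta$ must vanish. The linear parts of these $e-N-1$ equations are the corresponding coefficients of $2f_0\beta$. They are independent because $\deg f_0=N$.

Next, in the chart $(x',w')$, the function $x^{2e-N}(F-F_0^\beta)$ is regular. At the base point it is $w'^2$ times a function that is nonzero at $x'=w'=0$. Hence $\delta-F_0^\beta=O(x^{N-2e})$. So (i) holds, and $\cS$ is defined in $\widetilde\cS$ by $\delta=O(x^{N-2e})$. Also $\nu=N+\kappa(X)=2e-N$.

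It remains to check (ii), for which we use \eqref{eq:T}. The tangent space contains $w^2H^0(\O(4,N))$. By Lemma~\ref{lem:interp}, this covers the left-hand terms at all roots simultaneously.

The only condition on the coefficient $\dot F_1$ of $w$ in a tangent vector is $\dot F_1+2f_0\dot\beta=O(x^{N-e})$. Every polynomial $\dot F_1$ of degree less than $N$ occurs, with $\dot\beta$ the truncation of $-\dot F_1/2f_0$. This covers the right-hand terms, and the number of branches follows.

Finally, take a general arc in one of these branches, and let $\Sigma_{e'}$ be its generic surface $Y_\beta$. Suppose that $e'>\frac d2+2$. Then the branch divisor contains twice the negative section, whose limit contains $\Delta$. So $F$ is a unit times a square at the generic point of $\Delta$. This gives $\delta=0$, a contradiction. Hence $e'\le\frac d2+2$, and the surfaces on the branch are smoothable.
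\end{proof}

\subsection{Reduction to the case of equality}

\begin{lem}\label{lem:fiber}
Let $X$ be of negative type with $Y=\Sigma_e$ and $\sum k_p\le2(e-N)$. If $X$ has a double fiber, then it deforms to covers $X'$ with one double fiber fewer and with $\kappa(X')\ge\kappa(X)$.
\end{lem}

\begin{proof}
Let the fiber be $\Gamma=\{x=0\}$, and write $q=xq_1$. Let $k_\Gamma$ be the sum of the $k_p$ over the marked points of $\Gamma$. We deform $f=q_1^2g_1$ by varying $g_1\in V_{q_1}$ near $x^2g$.

We apply Proposition~\ref{prop:key} along $\Gamma$ to the polynomial $y^4g_1(x,1/y)$. Now $y=1/w$ is the coordinate along the double curve and $x$ is the transverse one. At the base point, the coefficient of $x^2$ is a quartic in $y$, because $g(0,0)\neq0$. Thus $\nu=4+k_\Gamma$. The critical value $\delta(y)$ is $O(y^4)$, and $w^4\delta(1/w)$ is the critical value of $g_1$ with respect to $x$ near $w=0$.

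Impose two sets of equations on $g_1$.
\begin{itemize}
\item The polynomial part of $\delta$ vanishes. These are five equations, whose linear part is the restriction to $\Gamma$.
\item No $k_p$ with $p\notin\Gamma$ drops. For each such $p$ these are $k_p$ equations. Their linear part is the restriction to the subscheme of $C_p$ of length $k_p$. The ideal of this subscheme contains $g$, so it does not change when $g$ is multiplied by the local unit $x^2$.
\end{itemize}

The space $V_{q_1}$ maps onto the polynomials of degree at most four in $w$ over $\C[x]/(x^2)$, with kernel $x^2V_q$. Apply Lemma~\ref{lem:interp} with $l_p=k_p$ to this kernel. It shows that the equations define a smooth germ. By \eqref{eq:T}, it also shows that (ii) holds on this germ. Condition (i) holds by construction.

So there is a branch on which $\delta\ne0$ and $\delta=O(y^{-4-k_\Gamma})$. At a general point of this branch, the critical value of $g_1$ vanishes to a finite order $k\ge8+k_\Gamma$ at $w=0$. Thus the double fiber has been replaced by a marked point of $\Delta$ with invariant $k$. The other contributions to $\kappa$ are unchanged.
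\end{proof}

\begin{lem}\label{lem:LPS}
A Horikawa cover of $\Lambda_d$ with $\kappa\ge2d-8$ deforms to Horikawa covers of $\overline\Sigma_d$ with no double fiber and with $\kappa=2d-8$.
\end{lem}

\begin{proof}
Consider
\[
W_\lambda=\{x_0y-x_1^{d+1}=\lambda v\}\subset\PP(1,1,d,d+1).
\]
The fiber $W_0$ is the $(d+1)$-st Veronese image of $\PP(1,d,(d+1)^2)$, and $W_\lambda\cong\overline\Sigma_d$ for $\lambda\neq0$. The family is a $\Q$-Gorenstein smoothing of the Wahl point. The branch divisors are cut out by forms $G$ of degree $4d+4$.

For every $\lambda$, the chart $y=1$ is $\frac1d(1,1)$ with coordinates $x_1,v$. There $G=x_1^4f(x,w)$, where $x=v/x_1$ and $w=x_1^d$. For $\lambda=0$, the function $f$ runs over all
\[
\sum_{i=0}^4x^ib_i(w),\qquad\deg b_i\le(4-i)(d+2).
\]
We have $b_4\ne0$, because $B$ misses the Wahl point. So the marked points, at most two in number, have finite $x$.

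Choose $l_p\le k_p$ with sum $2d-8$. The polynomials $b_0+xb_1$ already map onto the subschemes of length $l_p+1$ of the polar curves. So the map in the proof of Lemma~\ref{lem:interp} is a submersion even on the locus $\lambda=0$. Hence there are nearby pairs $(\lambda,G)$ with $\lambda\ne0$ and invariants $l_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(3)]
Necessity is Proposition~\ref{prop:nec}. For sufficiency we may replace $X$ by nearby covers, since smoothability is closed. By Lemma~\ref{lem:LPS} we may assume $Y=\Sigma_e$.

By Lemma~\ref{lem:interp} we can arrange $\sum k_p\le2(e-N)\le\kappa(X)$. If there is a double fiber, remove it by Lemma~\ref{lem:fiber} and repeat. We end with no double fiber and $\kappa(X)=2(e-N)$. Then Proposition~\ref{prop:equality} applies.
\end{proof}

\subsection{Double cone singularities}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
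For $d\le4$ the inequality is vacuous, and smoothability is proved in \cite{AEHK}. Let $d\ge5$. By Proposition~\ref{prop:nec}, only sufficiency remains.

The branch curve is given by a $\mu_d$-semi-invariant function on $\C^2$ with an isolated critical point. By equivariant finite determinacy, we may take it to be a polynomial. Then $F^0=w^2f$ with $f\in H^0(\Sigma_d,\O(n,4))$, where we may assume $n\ge\max\{4,k_1,k_2\}$.

Define $\cS$ using $\O(n+2,4-2d)$. Lemma~\ref{lem:interp} now holds trivially, by using the sections $A(x)w^j$ with $\deg A\le1$. The construction of the branches in Proposition~\ref{prop:equality} is unchanged. Since $\beta=0$ implies $\delta=0$, the point $(0,F^0)$ lies in the closure of the locus $\beta\ne0$.

Choose a smooth affine curve mapping to $\cS$ through this point, with local parameter $\tau$ and with $\beta\ne0$ for $\tau\ne0$. For $\beta\ne0$ the section $w=\infty$ of $Y_\beta$ is ample. So over $\tau\neq0$ its complement is affine, and there $2L$ is generated by finitely many sections. After multiplication by a power of $\tau$, they extend over $\tau=0$ and vanish there.

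Add a general linear combination of these sections to $F$. By Bertini's theorem, the general branch curve becomes smooth. The double cover of Section~\ref{subsec:coord} is then an equivariant smoothing.
\end{proof}

\begin{exam}\label{ex:local}
Put $u=xw-\tau$ and $u'=x'w'-\tau$. Glue the two charts by $x'=1/x$ and $u'=x^{d-2}u$. This gives $Y_\beta$ with $\beta=\tau(x^{-1}-x^{1-d})$. For $a\le d-2$, put
\[
\Theta_a=x^{-a}\bigl((u+\tau)^a+(u'+\tau)^a-\tau^a\bigr).
\]
This is a polynomial in $x,w$. By symmetry, $x^{2a}\Theta_a$ is the same polynomial in $x',w'$.

Hence $F=u^2+\Theta_{d-2}$ is a section of $\O(d-2,4-2d)$ for every $\tau$. At $\tau=0$ it is
\[
w^2\bigl(x^2+(1+x^{(d-2)^2})w^{d-4}\bigr),
\]
which has type $(d;d-4,d-4)$. For $\tau\ne0$ we have $\beta\neq0$, so the cone point is smoothed. Perturbing $F$ as above gives an equivariant smoothing. For even $d\ge6$, this contradicts \cite[Remark~9.49]{AEHK}.
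\end{exam}

\section{Boundary of the moduli space}\label{sec:moduli}

\subsection{Local branches}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}~(2)]
Let $\mathcal K$ and $\mathcal K'$ be the Kuranishi spaces of $X$ and of $(Y,B^+)$. Both are universal, because the automorphism groups are finite. The map $\cS\to\mathcal K'$ is smooth, since $\mathbb T$ is versal for $Y$. The construction of Section~\ref{subsec:coord} gives a map $\mathcal K'\to\mathcal K$.

This map is injective on arcs. Indeed, $\mathscr W$ is the relative canonical image of $\mathscr X$. The space $\mathscr Y$ is the canonical modification of $\mathscr W$, because it is smooth and $K_{\mathscr Y}$ is relatively ample. So $\mathcal K'\to\mathcal K$ is finite, and the image of one component is never contained in the image of another.

By Section~\ref{sec:prelim}, every smoothing arc of $X$ lifts to $\mathcal K'$ after a base change, and $\delta\ne0$ along the lift. Conversely, a component with $\delta\ne0$ parametrizes smoothable surfaces by Proposition~\ref{prop:equality}. By openness of versality, it maps into a smoothing component. So the smoothing components of $\mathcal K$ correspond bijectively to the branches in Proposition~\ref{prop:equality}.

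If $k_1k_2>0$, the numbers $a_i$ are $k_1+2$ and $k_2+2$, and the count is their greatest common divisor. Otherwise they are $2d-6,2,2$, and the count is four.
\end{proof}

\subsection{Boundary divisors}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}~(1)]
By Theorem~\ref{thm:main} and Lemmas~\ref{lem:interp} and \ref{lem:LPS}, the normal covers of $\overline\Sigma_d$ with $k_1+k_2=2d-8$ are dense in $D$.

Let $V=H^0(\Sigma_d,\O(4,4))$, of dimension $10d+25$. Let $V^\circ$ be the open set of lc branch divisors with no double fiber. By the submersion in Lemma~\ref{lem:interp}, the locus $k_1+k_2=2d-8$ has pure codimension $2d-8$ in $V^\circ$. The locus $k_1+k_2>2d-8$ has larger codimension. Scalars and $\operatorname{Aut}(\Sigma_d)$ account for $d+6$ dimensions, so $D$ has pure dimension $7d+27$. Since these groups are connected, it suffices to count components in $V$.

\textbf{Step 1: the linear conditions.} Fix $k_1+k_2=2d-8$. By Lemma~\ref{lem:eps}, a marked point with invariant $k$ is of one of two kinds.
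\begin{itemize}
\item[(A)] We have $f\in J_p=((x-\varphi)^2,(x-\varphi)w^{k'},w^k)$, where $k'=\lceil k/2\rceil$ and $\ord(\varphi-x_p)\le2$. This ideal depends only on $\varphi$ modulo $w^{k'}$, so every point with $k\le4$ is of this kind. The ideals have colength $k+k'$ and form an irreducible family of dimension $k'$.
\item[(B)] We have $k\in\{6,8\}$ and $f\in(x-x_p)\cdot(x-x_p,w^{k/2})$. These are $5+k/2$ linear conditions, depending on the one parameter $x_p$.
\end{itemize}

We claim that the conditions at the marked points are independent. Let $U$ be the finite $\C[x]$-module in which they take values. Let $U^j$ be the submodule generated by $w^j,\dots,w^4$. In case (B), $U=U^0$ is killed by $(x-x_p)^2$ at $p$.

In case (A), by Weierstrass division, $U$ is generated at $p$ by $1,w$ if $\ord(\varphi-x_p)=1$, and by $1,\dots,w^3$ if the order is two. So $U^0=U$ and $U^1=wU$. At $p$ we have:
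\begin{itemize}
\item $U^0/U^1$ is killed by $(x-x_p)^2$.
\item $U^1/U^2$ is killed by $(x-x_p)^{k'+1}$. For order one this holds because $U^2=w^2U$. For order two it holds because $(x-x_p)^{k'+1}\in J_p$.
\item $U^2$ is killed by $(x-x_p)^{k+1}$.
\end{itemize}
Over both points, these annihilators have degree at most $4$, $d-1$ and $2d-6$. The coefficient $f_j$ is an arbitrary polynomial of degree at most $4+jd$, so $V\to U$ is surjective. This proves the claim. In case (B), the same argument shows that a double fiber at $p$ is one further independent condition.

\textbf{Step 2: the components.} Each choice of $\{k_1,k_2\}$ and of kinds gives a vector bundle over an irreducible base, mapping to $V$. An lc member determines the ideals up to finitely many choices. A point of kind (A) contributes $k$ to the codimension, and a point of kind (B) contributes $4+k/2$. So kind (B) with $k=6$ gives no component. Kind (B) with $k=8$ is a point of index four.

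Every remaining choice does give a component. Its family contains $f=c_1^2c_2^2g'$. Here $c_i$ defines a fiber for a point of kind (B), and a general member of $|\O(1,1)|$ otherwise. The factor $g'$ is general in the remaining class. This member is lc, so the general member is lc.

By Step 1 and semicontinuity, the general member has no double fiber. By the codimension estimate, it has exactly the given type. It is also reduced. Indeed, a multiple component would specialize into $c_1c_2=0$, so it would meet $\Delta$ and give $k_p=\infty$.

There are $d-3$ choices with no point of index four. There is one choice with exactly one such point when $d\ge8$, and one with two such points when $d=12$. This gives the stated numbers.
\end{proof}

\subsection{The two components}

Let $d=4m+4$ with $m\ge1$. The smooth surfaces in the special component are covers of $\Sigma_{2m+4}$. Their branch curve is the disjoint union of the negative section $E$ and a curve $C$, and $H\cdot E=m$.

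\begin{lem}\label{lem:special-nec}
Let $X$ be a normal cover of negative type in the closure of the special component. Then $W=\overline\Sigma_d$ and $m\le2$. The limit of $E$ on $Y$ is the sum of $\Delta$ and $m$ distinct fibers, each passing through a point of index four.
\end{lem}

\begin{proof}
On $\Lambda_d=\PP(1,d,(d+1)^2)$ we have $H=\O(d(d+1))$. The limit of $E$ would have weighted degree $m(d+1)<(d+1)^2$. It would then pass through the Wahl point, which $B$ avoids. So $W=\overline\Sigma_d$.

On the smooth threefold $\mathscr Y$, the closure of $E$ has class $\O(1,m-d)$. So the limit of $E$ is the sum of $\Delta$ and $m$ fibers, which are distinct because $\widehat B$ is reduced. The limit of $C$ is $\Delta+\widehat C$, where $\widehat C$ is the rest of $\widehat B$.

The intersection of the two closures has pure dimension one and lies in the central fiber. So it is supported on $\Delta$, the only common component of the limits. Hence $\widehat C$ meets each of the $m$ fibers only on $\Delta$. This gives $m$ points of index four, and $\widehat B\cdot\Delta=4$ gives $m\le2$.
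\end{proof}

\begin{lem}\label{lem:special-suf}
Let $m\le2$, and let $X$ be a normal cover of $\overline\Sigma_d$ with at least $m$ points of index four. Then $X$ lies in the closure of the special component. If there are exactly $m$ such points, then at most $5^{m-1}$ branches of $\cS$ at $(0,F^0)$ have their general member in that component.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_m$ be points of index four, and put $h_0=\prod(x-x_i)$. Then $F^0=h_0w\cdot G^0$, where $G^0$ is a section of $\O(5,-5m)$. Moreover $G^0\equiv g(x)w^5$ modulo $h_0w$, with $g$ prime to $h_0$.

There are $5^{m-1}$ polynomials $b_0$ of degree less than $m$ with $b_0(x_1)=1$ such that $gb_0^5$ is constant modulo $h_0$. Fix one of them. Let $\mathcal T$ be the smooth germ at $(h_0,b_0,0)$ of triples $(h,b,\tau)$, where $h$ is monic of degree $m$, $\deg b<m$ and $b(x_1)=1$.

Let $\beta\in\mathbb T$ be the truncation of $\tau b/h$. Then $u=hw-\tau b$ is a section of $\O(1,m-d)$ on $Y_\beta$. For $\tau\ne0$ it defines a section of square $-(2m+4)$, on which $\O(5,-5m)$ has degree zero.

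Choose polynomials $c_0,c_5$ in $x$, depending holomorphically on $(h,b)$, with $c_5b^5+c_0h^5=1$. On $\{u=0\}$, the function $c_5w^5+\tau^5c_0$ equals $\tau^5/h^5$ near $x=\infty$. So it is a section of $\O(5,-5m)$ on this divisor. It lifts to a section $G^\flat$ over $\mathcal T$, because $H^1(\Sigma_d,\O(4,4-2m))=0$.

The sections $\lambda G^\flat+uG'$, with $\lambda\in\C$ and $G'\in H^0(\O(4,4-2m))$, form a vector bundle over $\mathcal T$. For $\tau\neq0$ its fiber is all of $H^0(\O(5,-5m))$. It contains $G^0$, since $g$ is a constant multiple of $c_5$ modulo $h_0$.

The map $G\mapsto(\beta,uG)$ sends the germ of this bundle at $G^0$ into one branch of $\cS$. Its general point gives a Horikawa cover of $\Sigma_{2m+4}$. This proves the first assertion.

Conversely, take an arc in $\cS$ whose general member is smooth and special. By Lemma~\ref{lem:special-nec}, along it $F=(hw-\tilde b)G$, with $h\to h_0$, $\tilde b\to0$, $\deg\tilde b<m$ and $G\to G^0$. The polynomial $h^5G(x,\tilde b/h)$ is bounded at infinity, so it is constant. This constant is nonzero because $E\cap C=\emptyset$.

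Evaluating at the roots of $h$ shows that $\tilde b/\tilde b(x_1)$ tends to one of the polynomials $b_0$. So the arc lifts to one of the $5^{m-1}$ irreducible germs above. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Suppose that $W=\Sigma_e$. Then $e\le2m+4$, since $B$ is reduced. If $e=2m+4$, then $B$ is disconnected and remains so under deformation, so only the special component occurs. If $e<2m+4$, only the general one occurs, by semicontinuity of $e$. Covers of $\Lambda_1$ and $\Lambda_2$ are treated in Proposition~\ref{prop:LP}.

Let $X$ be of negative type. Lemmas~\ref{lem:special-nec} and \ref{lem:special-suf} decide whether $X$ lies in the closure of the special component. We show that it lies in the closure of the general one. By Lemmas~\ref{lem:interp} and \ref{lem:LPS}, we may assume that $W=\overline\Sigma_d$ and $k_1+k_2=2d-8$. If $X$ has no special smoothing, we are done.

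Otherwise there are two cases. If $d=8$, then $(k_1,k_2)=(8,0)$ and there are four smoothing components, of which at most one is special. If $d=12$, then $(k_1,k_2)=(8,8)$ and there are ten, of which at most five are special. These counts come from Theorem~\ref{thm:boundary}~(2) and Lemma~\ref{lem:special-suf}. So a smoothing to the general component exists.

Both cases occur by Theorem~\ref{thm:boundary}~(1). Hence, for $p_g\ge10$, the two closures meet in $\overline M_{p_g}$ exactly when $p_g=10$ or $14$. For $p_g=6$ they meet in a normal surface by \cite[Section~3.3]{RR}. For $p_g\not\equiv2\pmod4$, the space $\overline M_{p_g}$ is irreducible by \cite{Hor}.
\end{proof}

\begin{exam}\label{ex:14}
Take $d=12$ in Example~\ref{ex:local}, and put $F=u(u+\Theta_5)$. Then $x^{20}F$ is the same polynomial in $x',w'$, so $F$ is a section of $\O(6,-20)=2L$. At $\tau=0$,
\[
F=w^2x\bigl(x+(1+x^{50})w^4\bigr),
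\]
which defines the normal surface \eqref{eq:14}. It has two points of index four.

For $\tau\ne0$, the curve $u=0$ is a section of square $-8$. On it $\Theta_5=w^5$, so the two factors of $F$ have no common zero. Thus \eqref{eq:14} is a limit of covers of $\Sigma_8$ with disconnected branch curve, and it lies in the closure of the special component. By Theorem~\ref{thm:components}, it lies in the closure of the general component as well.
\end{exam}

\begin{thebibliography}{AEHK}

\bibitem[AEHK]{AEHK} H.~Akaike, M.~Enokizono, M.~Hattori and Y.~Koto, \emph{Normal stable degenerations of Noether-Horikawa surfaces}, arXiv:2507.17633, version of July 2025.

\bibitem[HP]{HP} P.~Hacking and Y.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010), 169--192.

\bibitem[Hor]{Hor} E.~Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. \textbf{104} (1976), 357--387.

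\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[KSB]{KSB} J.~Koll\'ar and N.~I.~Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

\bibitem[LLZ]{LLZ} K.~Lee, L.~Li and A.~Zelevinsky, \emph{Greedy elements in rank 2 cluster algebras}, Selecta Math. \textbf{20} (2014), 57--82.

\bibitem[LP]{LP} Y.~Lee and J.~Park, \emph{A construction of Horikawa surface via $\Q$-Gorenstein smoothings}, Math. Z. \textbf{267} (2011), 15--25.

\bibitem[Man]{Man} M.~Manetti, \emph{Normal degenerations of the complex projective plane}, J. Reine Angew. Math. \textbf{419} (1991), 89--118.

\bibitem[MNU]{MNU} V.~Monreal, J.~Negrete and G.~Urz\'ua, \emph{Classification of Horikawa surfaces with T-singularities}, preprint, 2024.

\bibitem[PS]{PS} H.~Park and D.~Shin, \emph{$\Q$-Gorenstein smoothings of quotient-cusp singularities}, arXiv:2612.16028.

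\bibitem[Pin]{Pin} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[RR]{RR} J.~Rana and S.~Rollenske, \emph{Standard stable Horikawa surfaces}, arXiv:2211.12059.

\bibitem[Sim]{Sim} A.~Simonetti, \emph{$\Z/2\Z$-equivariant smoothings of cusp singularities}, arXiv:2201.02871.

\bibitem[Ste]{Ste} J.~Stevens, \emph{Deformations of cones over hyperelliptic curves}, J. Reine Angew. Math. \textbf{473} (1996), 87--120.

\end{thebibliography}

\end{document}
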